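\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\numberwithin{equation}{section}

\title[The exact threshold for embedded eigenvalues]{The exact threshold for embedding a prescribed set of eigenvalues into the bands of a periodic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

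\begin{document}

\begin{abstract}
Let $H_0$ be a periodic Schr\"odinger operator on the half line and let $S$ be any subset of the interior of its essential spectrum. We determine, by a variational formula, the least value $A_*(S)$ of $\limsup_{x\to\infty}x|V(x)|$ for which $(H_0+V)u=Eu$ has an $L^2$ solution at every $E\in S$. When finite, this value is attained by a smooth $V$, with arbitrary prescribed boundary conditions and with no other embedded eigenvalues. We give an explicit necessary and sufficient condition for $A_*(S)<\infty$. For bounded $S$ it says that the distances from the points of $S$ to the boundary of the spectrum are summable. If $|V(x)|\le h(x)/(1+x)$ is allowed, with $h\to\infty$ arbitrarily slowly, then every countable $S$ occurs as the exact set of embedded eigenvalues. No non-resonance condition is needed. The same results hold for diagonal perturbations of periodic Jacobi operators.
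\end{abstract}
\maketitle

\section{Introduction}

We study the Schr\"odinger equation
\begin{equation}\label{eq:H}
Hu=-u''+(V_0(x)+V(x))u=Eu,\qquad x\ge0,
\end{equation}
where $V_0$ and $V$ are real and locally integrable, $V_0$ has period $1$, and $V$ decays. We also study the Jacobi equation
\begin{equation}\label{eq:J}
a_nu(n+1)+a_{n-1}u(n-1)+(b_n+V(n))u(n)=Eu(n),\qquad n\ge1,
\end{equation}
where $a_n>0$ and $b_n\in\R$ have period $q$. In both cases $H_0$ denotes the operator with $V=0$. Its essential spectrum is a union of bands. We ask which subsets of the bands can be turned into eigenvalues, and how large $V$ must be to do it. Size is measured by
\[
A(V)=\limsup_{x\to\infty}x|V(x)|.
\]

For $V_0=0$ the subject begins with the example of von Neumann and Wigner \cite{vNW}. Atkinson and Everitt \cite{AE} showed that the critical value of $A(V)$ for one eigenvalue $E>0$ is $\frac\pi2\sqrt E$. Following Naboko \cite{Nab}, Simon \cite{Sim} embedded an arbitrary countable set with $|V(x)|\le h(x)/(1+x)$, where $h\to\infty$ arbitrarily slowly. For bounded $h$ there is an obstruction: Kiselev, Last and Simon \cite{KLS} proved that the positive eigenvalues satisfy $\sum E_j\le A(V)^2/2$. Examples of Remling \cite{Rem} show that the resulting bound on the rate at which $E_j\to0$ is optimal.

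A periodic background brings in resonances, that is, pairs of energies whose quasimomenta are equal or add up to $\pi$. Kiselev, Remling and Simon \cite{KRS} embedded sets with rationally independent quasimomenta. Liu and Ong \cite{LO} embedded every finite non-resonant set with $A(V)<\infty$, and every countable non-resonant set with $|V|\le h/(1+x)$, for both \eqref{eq:H} and \eqref{eq:J}. Liu and Lyu \cite{LL} removed the non-resonance condition for the free discrete Laplacian. For \eqref{eq:H}, Lyu and Yang \cite{LY} allowed quasimomentum $\pi/2$, and resonances that occur within one band or among high, widely separated bands. In the other direction, Liu \cite{Liu1} extended the Kiselev--Last--Simon inequality to each half of each band. The critical value of $A(V)$ for one eigenvalue of the free discrete Laplacian was found by Liu \cite{Liu2}, except at rational quasimomenta with odd denominator. That case was recently settled by Chu, Liu and Lyu \cite{CLL}, who also showed that the critical value is attained.

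This paper goes beyond those results in four ways. We allow all resonances, for all periodic backgrounds. We characterize the infinite sets that can be embedded with $A(V)<\infty$; in particular, the summability conditions of \cite{KLS} and, for bounded sets, of \cite{Liu1} turn out to be sufficient. We identify the critical value of $A(V)$ for every set, and show that it is attained. Finally, our perturbations create no embedded eigenvalues besides the prescribed ones.

Several of the tools are borrowed. The Pr\"ufer variables are those of \cite{KRS}. Gluing pieces of potential while adding energies slowly is the scheme of Jitomirskaya and Liu \cite{JL} and of \cite{LO}. Our formula for the threshold is modelled on the inf--max formula for Ma\~n\'e's critical value \cite{CIPP}; the trade-off between decay and phase drift that it expresses appears, for one energy, in \cite{CLL}. Unwanted eigenvalues are excluded by the criterion of Simon and Stolz \cite{SS}. The use of random signs to find bounded functions with many large Fourier coefficients is familiar from \cite{dLKK}. The main new step is to treat the averaged equations at finitely many energies as one control system, and to prove that it is controllable regardless of resonances.

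Section \ref{s:main} states the results. Section \ref{s:absence} proves the lower bound on $A(V)$. Section \ref{s:summary} describes the construction informally, Section \ref{s:prep} prepares it, and Section \ref{s:construct} carries it out. Section \ref{s:size} estimates the threshold, and Section \ref{s:jacobi} treats Jacobi operators.

\section{Main results}\label{s:main}

We begin with \eqref{eq:H}. We write $q=1$ for its period, so that the formulas will also apply to \eqref{eq:J}. Let $\sigma=\sigma_{\rm ess}(H_0)$ and let $I$ be the interior of $\sigma$. It consists of the open bands and of the \emph{closed gaps}, the points where two bands touch. Put
\[
P(V)=\{E\in I:\ Hu=Eu\text{ has a non-trivial solution in }L^2(\R^+)\}.
\]
The mean value of an almost periodic function $g$ is denoted by $\av g$.

We recall some Floquet theory \cite{East,Tes}. Let $D(E)$ be the discriminant. For $E\in I$ there is a solution $\varphi_E$ of $H_0\varphi=E\varphi$, unique up to a unimodular factor, with
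\begin{equation}\label{eq:floquet}
\varphi_E(x+q)=e^{iqk(E)}\varphi_E(x),\qquad \im(\overline{\varphi_E}\,\varphi_E')=1,\qquad \av{\varphi_E^2}=0,
\end{equation}
where $k(E)$ is real. Let $\mu(E)=e^{2iqk(E)}$, so that $D^2=2+\mu+\bar\mu$. We have $\mu(E)=1$ exactly at the closed gaps, and elsewhere the last condition in \eqref{eq:floquet} is automatic. Two energies are resonant when they have the same value of $|D|$. The \emph{group velocity} is
\begin{equation}\label{eq:v}
v(E)=\frac{2}{\av{|\varphi_E|^2}}=\Big|\frac{dE}{dk}\Big|=\frac{q\sqrt{4-D(E)^2}}{|D'(E)|},
\end{equation}
the last expression being read as a limit at closed gaps. It is positive and continuous on $I$.

We now define the threshold. For $\alpha\in\T=\R/2\pi\Z$ let
\[
s_E(x,\alpha)=\im\big(e^{-i\alpha}\varphi_E(x)^2\big),\qquad
r_E(x,\alpha)=|\varphi_E(x)|^2+\re\big(e^{-i\alpha}\varphi_E(x)^2\big).
\]
For a finite set $F\subset I$, weights $\lambda\in[0,\infty)^F$ and a real function $\Psi$ on $\T^F$, put $|\lambda|=\sum\lambda_E$ and
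\begin{gather}
\Phi_{\lambda,\Psi}(x,\alpha)=\sum_{E\in F}\Big(\lambda_Es_E(x,\alpha_E)+\frac{\partial\Psi}{\partial\alpha_E}(\alpha)\,r_E(x,\alpha_E)\Big),\nonumber\\
c_F(\lambda)=\inf_{\Psi\in C^\infty(\T^F)}\ \max_{\alpha\in\T^F}\ \av{|\Phi_{\lambda,\Psi}(\cdot,\alpha)|}.\label{eq:c}
\end{gather}
For $S\subset I$ define
\begin{equation}\label{eq:Astar}
A_*(S)=\sup\Big\{\frac{|\lambda|}{c_F(\lambda)}:\ F\subset S\text{ finite},\ 0\ne\lambda\in[0,\infty)^F\Big\},\qquad A_*(\emptyset)=0.
\end{equation}
This number depends only on the unperturbed Floquet solutions, and it is positive if $S\neq\emptyset$.

\begin{theorem}\label{t:absence}
For every $V$ we have $A(V)\ge A_*(P(V))$. In particular, if $A(V)<A_*(S)$, then some $E\in S$ admits no non-trivial $L^2$ solution.
\end{theorem}

\begin{theorem}\label{t:exist}
Let $S\subset I$ satisfy $A_*(S)<\infty$, and let $\theta_E\in[0,\pi)$, $E\in S$, be arbitrary. Then there is $V\in C^\infty[0,\infty)$ such that
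\[
A(V)=A_*(S),\qquad P(V)=S,
\]
and for each $E\in S$ the $L^2$ solution satisfies
\begin{equation}\label{eq:bc}
u'(0)\cos\theta_E=u(0)\sin\theta_E.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:criterion}
A set $S\subset I$ satisfies $A_*(S)<\infty$ if and only if
\begin{equation}\label{eq:criterion}
\sum_{\tau\in[0,2]}v_\tau^2<\infty,\qquad\text{where } v_\tau=\sup\{v(E):E\in S,\ |D(E)|=\tau\}
\end{equation}
and $\sup\emptyset=0$. Hence the sets $P(V)$ with $V(x)=O(1/x)$ are exactly the subsets of $I$ that satisfy \eqref{eq:criterion}.
\end{theorem}

\begin{corollary}\label{c:bounded}
A bounded set $S\subset I$ equals $P(V)$ for some $V(x)=O(1/x)$ if and only if
\[
\sum_{E\in S}\dist(E,\partial\sigma)<\infty.
\]
In that case $V$ can be taken smooth and the boundary conditions \eqref{eq:bc} can be prescribed. This applies in particular to every finite set.
\end{corollary}

\begin{theorem}\label{t:countable}
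Let $S\subset I$ be any countable set, let $\theta_E\in[0,\pi)$ for $E\in S$, and let $h>0$ satisfy $h(x)\to\infty$. Then there is $V\in C^\infty[0,\infty)$ such that $|V(x)|\le h(x)/(1+x)$ for all $x$, $P(V)=S$, and the $L^2$ solutions satisfy \eqref{eq:bc}.
\end{theorem}

The next result makes the threshold more explicit.

\begin{theorem}\label{t:explicit}
Let $S\subset I$.
\begin{enumerate}[(i)]
\item If $S$ contains no closed gap, then $A_*(S)\le\frac{\pi}{\sqrt2}\big(\sum_{E\in S}v(E)^2\big)^{1/2}$.
\item Suppose that $\sum n_E$ is even in every finite relation $\prod\mu(E)^{n_E}=1$ with $E\in S$, $n_E\in\Z$. Then $\Psi=0$ is optimal in \eqref{eq:c} for all finite $F\subset S$. If $\mu(E)$ is not a root of unity, then $A_*(\{E\})=\frac\pi4v(E)$.
\item If $V_0=0$, then for every $S\subset(0,\infty)$,
\[
2\sum_{E\in S}E\ \le\ A_*(S)^2\ \le\ \frac{\pi^2}{2}\sum_{E\in S}E .
\]
\end{enumerate}
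\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item If all $\theta_E$ are equal, then $S$ is exactly the set of eigenvalues in $I$ of one self-adjoint operator.
\item The lower bound in Theorem \ref{t:explicit}(iii) is the inequality of \cite{KLS}. The upper bound is its converse for an arbitrary prescribed set.
\item We make no claim about the points of $\partial\sigma$.
\end{enumerate}
\end{remark}

For \eqref{eq:J} we use the same definitions, with means over $\Z$, with $\ell^2$ for $L^2$, and with the middle condition of \eqref{eq:floquet} replaced by
\begin{equation}\label{eq:Jnorm}
a_n\im\big(\overline{\varphi_E(n)}\,\varphi_E(n+1)\big)=-1.
\end{equation}
The boundary condition \eqref{eq:bc} becomes $u(1)\cos\theta_E=u(0)\sin\theta_E$.

\begin{theorem}\label{t:jacobi}
Theorems \ref{t:absence}, \ref{t:exist}, \ref{t:criterion}, \ref{t:countable} and \ref{t:explicit}(i),(ii) hold for \eqref{eq:J}, with smoothness omitted. In particular, $S\subset I$ equals $P(V)$ for some $V(n)=O(1/n)$ if and only if $\sum_{E\in S}\dist(E,\partial\sigma)<\infty$.
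\end{theorem}

\section{Absence of embedded eigenvalues below the threshold}\label{s:absence}

Until Section \ref{s:jacobi} we work with \eqref{eq:H}. We use the generalized Pr\"ufer transformation of \cite{KRS} in the following form. For a real solution $u$, define $Z(x)\in\mathbb C$ by $u=\re(\bar Z\varphi_E)$ and $u'=\re(\bar Z\varphi_E')$. Then $\re(\bar Z'\varphi_E)=0$ and $\re(\bar Z'\varphi'_E)=Vu$. By \eqref{eq:floquet} this gives $Z'=iVu\varphi_E$, that is,
\begin{equation}\label{eq:Z}
Z'=V(x)N_E(x)Z,\qquad N_E(x)z=i\varphi_E\re(\bar z\varphi_E)=\tfrac i2\big(|\varphi_E|^2z+\varphi_E^2\,\bar z\big).
\end{equation}
We regard $N_E(x)$ as a real linear map of $\mathbb C=\R^2$. It is nilpotent, so the propagator $T_E(x,y)$ of \eqref{eq:Z} lies in $SL_2(\R)$. Writing $Z=Re^{i\alpha/2}$ for $u\not\equiv0$, we obtain
\begin{equation}\label{eq:prufer}
(\ln R^2)'=-V\,s_E(x,\alpha),\qquad \alpha'=V\,r_E(x,\alpha).
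\end{equation}

\begin{lemma}\label{l:L2}
If $V(x)\to0$, then $u\in L^2(\R^+)$ if and only if $R\in L^2(\R^+)$.
\end{lemma}

\begin{proof}
We have $|u|\le R\sup|\varphi_E|$. Conversely, $\int_{nq}^{(n+2)q}\re(\bar z\varphi_E)^2dx\ge c|z|^2$ with $c>0$ independent of $n$, by \eqref{eq:floquet}. On the same interval $Z(x)=Z(nq)+o(|Z(nq)|)$. So for large $n$ the integrals of $u^2$ and $R^2$ over it are comparable.
\end{proof}

\begin{remark}\label{r:cont}
Locally in $I$, the solution $\varphi_E$ can be chosen continuous in $E$. Inside a band this holds because the monodromy matrix has simple eigenvalues. At a closed gap $E_0$, apply \eqref{eq:Z} with $V\equiv E_0-E$. The monodromy at $E$ becomes $\pm(1+(E_0-E)Y(E))$, where $Y$ is continuous and $Y(E_0)$ is multiplication by $iq/v(E_0)$. This map has simple eigenvalues, and its eigenvectors correspond to $\varphi_{E_0}$ and $\overline{\varphi_{E_0}}$. In particular, for fixed $V$ the norm $\|T_E(x,0)\|$ is continuous in $(x,E)\in[0,\infty)\times I$.
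\end{remark}

\begin{proof}[Proof of Theorem \ref{t:absence}]
We may assume $A(V)<A<\infty$. Take a finite set $F\subset P(V)$, weights with $|\lambda|=1$, and a smooth $\Psi$. Write $\Phi=\Phi_{\lambda,\Psi}$ and $c=\max_\alpha\av{|\Phi(\cdot,\alpha)|}$. Let $R_E,\alpha_E$ be the Pr\"ufer variables of real $L^2$ solutions. By \eqref{eq:prufer},
\begin{equation}\label{eq:key}
\frac{d}{dx}\Big(\Psi(\alpha(x))-\sum_{E\in F}\lambda_E\ln R_E(x)^2\Big)=V(x)\,\Phi(x,\alpha(x)).
\end{equation}
Fix $\varepsilon>0$. The function $|\Phi|$ is almost periodic in $x$ and uniformly Lipschitz in $\alpha$. Hence there is $\ell$ such that $\int_y^{y+\ell}|\Phi(x,\alpha)|\,dx\le(c+\varepsilon)\ell$ for all $y$ and $\alpha$. On $[y,y+\ell]$ we have $\alpha(x)=\alpha(y)+O(1/y)$. So the integral of \eqref{eq:key} over this interval is at most $A(c+\varepsilon)\ell/y+O(y^{-2})$. Summing, and using that $\Psi$ is bounded, we get for large $x$
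\[
\sum_E\lambda_ER_E(x)^2\ge\prod_ER_E(x)^{2\lambda_E}\ge C^{-1}x^{-A(c+\varepsilon)} .
\]
The left side is integrable by Lemma \ref{l:L2}, so $A(c+\varepsilon)>1$. Thus $Ac_F(\lambda)\ge1$. Since $c_F$ is homogeneous of degree one, $A\ge A_*(P(V))$.
\end{proof}

\section{An informal outline of the construction}\label{s:summary}

Far from the origin, a potential $Af(x)/x$ with $f$ almost periodic acts on \eqref{eq:Z} only through the mean $\av{fN_E}$. In the time $t=A\ln x$ we therefore see a control system, with one copy of $SL_2(\R)$ for each energy and one common control $f$, $|f|\le1$.

Resonant energies need not respond independently to a single control. They do respond independently to a succession of controls. Thus we can reset all Pr\"ufer phases to any values in a bounded time, and over long times this costs nothing. Only the best long-run rate of decay matters, and a duality argument shows that this rate is \eqref{eq:c}.

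An efficient control may create eigenvalues that we did not ask for. To prevent this we run it twice, and between the runs we turn the solutions at the unwanted energies so that the second run undoes the first. The result is a block of potential. We repeat such blocks, and occasionally enlarge the set of energies under control.

\section{Preparations for the construction}\label{s:prep}

Let $\B$ be the set of real trigonometric polynomials $f$, with arbitrary real frequencies, such that $\sup|f|\le1$. For real almost periodic $g$,
\begin{equation}\label{eq:dual}
\sup_{f\in\B}\av{fg}=\av{|g|},
\end{equation}
as one sees by approximating $g/\sqrt{g^2+\varepsilon}$ uniformly. Put $N_E[f]=\av{fN_E}$. Then
\begin{equation}\label{eq:Nf}
N_E[f]z=\tfrac i2\big(\av{f|\varphi_E|^2}z+\av{f\varphi_E^2}\bar z\big),\qquad \|N_E[f]\|\le 2/v(E).
\end{equation}
A \emph{word} is a finite sequence $w=((f_1,t_1),\dots,(f_m,t_m))$ with $f_i\in\B$ and $t_i>0$. Its length is $|w|=\sum t_i$, and its matrix at energy $E$ is
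\[
M_E(w)=e^{t_mN_E[f_m]}\cdots e^{t_1N_E[f_1]}\in SL_2(\R).
\]
Concatenations of words are read from left to right.

Given $A>0$ and $x_0\ge1$, let $x_i=x_0e^{(t_1+\dots+t_i)/A}$ and define
\begin{equation}\label{eq:Vw}
V_{w,x_0}(x)=\frac{A\,\chi(x)f_i(x)}{x}\qquad\text{for }x_{i-1}\le x\le x_i .
\end{equation}
Here $0\le\chi\le1$ is smooth, vanishes within distance $1$ of $\{x_0,\dots,x_m\}$, and equals $1$ at distance at least $2$ from this set.

\begin{lemma}\label{l:average}
Fix $w$, $A$ and $E\in I$. For $V=V_{w,x_0}$ we have $T_E(e^{|w|/A}x_0,x_0)\to M_E(w)$ as $x_0\to\infty$.
\end{lemma}

\begin{proof}
In the variable $t=A\ln(x/x_0)$, equation \eqref{eq:Z} has the bounded coefficient $\chi f_iN_E$ on the $i$th interval. Since $\int_0^x(f_iN_E-N_E[f_i])=o(x)$, integration by parts shows that the integral of this coefficient over any subinterval $[t',t'']$ tends to $(t''-t')N_E[f_i]$. So the coefficient converges weakly. The propagators are uniformly Lipschitz in $t$, and every uniform limit of them solves the integral equation with coefficient $N_E[f_i]$. The Arzel\`a--Ascoli theorem finishes the proof.
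\end{proof}

The next lemma takes the place of a non-resonance condition. We use the Chow--Rashevskii theorem \cite[Chapter 2]{Mon} in this form: if $X_1,\dots,X_d$ generate the Lie algebra of a Lie group, then the finite products $\prod_i e^{t_iX_{j_i}}$ with $\sum|t_i|\le1$ contain a neighbourhood of the identity.

\begin{lemma}\label{l:control}
Let $F\subset I$ be finite. Every element of $SL_2(\R)^F$ equals $(M_E(w))_{E\in F}$ for some word $w$. There is $L_0=L_0(F)$ such that every element of $SO(2)^F$ is obtained from a word of length exactly $L_0$.
\end{lemma}

\begin{proof}
Let $\mathfrak s=\mathfrak{sl}_2(\R)$, and let $\mathfrak g\subset\mathfrak s^F$ be the Lie algebra generated by the tuples $(N_E[f])_{E\in F}$, $f\in\B$. If a real linear functional vanishes on these tuples, then by \eqref{eq:dual} it vanishes on $(N_E(x))_{E\in F}$ for every $x$. So $\mathfrak g$ contains the latter tuples. We show that $\mathfrak g=\mathfrak s^F$.

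Let $G_E(x,y)=\im(\overline{\varphi_E(x)}\varphi_E(y))$. From \eqref{eq:Z},
\begin{equation}\label{eq:traces}
\begin{aligned}
\tr N_E(x)N_E(y)&=-G_E(x,y)^2,\\
\tr N_E(x)N_E(y)N_E(z)&=G_E(y,x)G_E(z,y)G_E(x,z).
\end{aligned}
\end{equation}
The function $G_E(0,\cdot)$ is the solution of $H_0u=Eu$ with $u(0)=0$, $u'(0)=1$. For small $y>0$ it is positive, so $N_E(0)$ and $N_E(y)$ are non-proportional nilpotents and generate $\mathfrak s$. Hence $\mathfrak g$ projects onto each factor.

Consider the projection of $\mathfrak g$ to two factors $E\ne E'$. Its intersections with these factors are ideals of the simple algebra $\mathfrak s$. So it is either $\mathfrak s\oplus\mathfrak s$ or the graph of an automorphism. Automorphisms of $\mathfrak s$ are conjugations by elements of $GL_2(\R)$. In the second case, therefore, the traces \eqref{eq:traces} agree for $E$ and $E'$. Then $G_E(0,y)=G_{E'}(0,y)>0$ for small $y>0$, and the differential equation gives $E=E'$. Thus $\mathfrak g$ projects onto each pair of factors.

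The passage from pairs to all factors is standard (compare \cite{Rib}). Fix $E$. For $E'\neq E$, the ideal $\{X\in\mathfrak g:X_{E'}=0\}$ projects onto the factor $E$. The iterated bracket of these ideals vanishes in all factors $E'\ne E$. It still projects onto the factor $E$, because $[\mathfrak s,\mathfrak s]=\mathfrak s$. Hence $\mathfrak g=\mathfrak s^F$.

Since $\B=-\B$, the words of length at most $1$ cover an open neighbourhood $O$ of the identity. The open sets $O^n$ increase to the connected group $SL_2(\R)^F$, so one of them contains the compact set $SO(2)^F$. Words can be lengthened using $f=0$.
\end{proof}

Define the gain of a word, and the best weighted gain in time $L$, by
\[
\Gamma_E(w,\alpha_E)=-\ln|M_E(w)e^{i\alpha_E/2}|^2,\qquad U_L(\alpha)=\sup_{|w|=L}\sum_{E\in F}\lambda_E\Gamma_E(w,\alpha_E),\qquad U_0=0.
\]

\begin{lemma}\label{l:duality}
The infimum in \eqref{eq:c} is unchanged if Lipschitz functions $\Psi$ are allowed and the maximum is replaced by the essential supremum. Moreover,
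\[
c_F(\lambda)=\inf_{L>0}\frac{\max U_L}{L}=\lim_{L\to\infty}\frac{\max U_L}{L}.
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be Lipschitz, and let $\rho_\varepsilon$ be a non-negative mollifier of width $\varepsilon$ on $\T^F$. Since $s_E$ and $r_E$ are uniformly Lipschitz in $\alpha$, we have $\Phi_{\lambda,\Psi*\rho_\varepsilon}=\Phi_{\lambda,\Psi}*\rho_\varepsilon+O(\varepsilon)$ uniformly. The triangle inequality gives the first assertion.

As in \eqref{eq:prufer}, along the flow of $N_E[f]$ the gain grows at the rate $\av{fs_E(\cdot,\alpha_E)}$ and the phase moves with velocity $\av{fr_E(\cdot,\alpha_E)}$. Thus, wherever $\Psi$ is differentiable,
\begin{equation}\label{eq:avkey}
\frac d{dt}\Big(\sum_E\lambda_E\Gamma_E+\Psi(\alpha)\Big)=\av{f\,\Phi_{\lambda,\Psi}(\cdot,\alpha)}.
\end{equation}
For smooth $\Psi$, integration gives $U_L\le L\max_\alpha\av{|\Phi_{\lambda,\Psi}|}+2\max|\Psi|$. Hence $\limsup_{L\to\infty}\max U_L/L\le c_F(\lambda)$.

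It remains to prove $c_F(\lambda)\le\max U_L/L$ for each $L$. By the bound in \eqref{eq:Nf}, $U_t(\alpha)$ is Lipschitz on $[0,L+1]\times\T^F$. So $\Psi=\frac1L\int_0^LU_t\,dt$ is Lipschitz. Start at a point $\alpha$ where $\Psi$ is differentiable, and apply one control $f\in\B$ for a short time $\eta$. Let $\alpha(\eta)$ be the new phases and $g(\eta)$ the weighted gain. Concatenation gives $g(\eta)+U_t(\alpha(\eta))\le U_{t+\eta}(\alpha)$. Averaging over $t\in[0,L]$,
\[
g(\eta)+\Psi(\alpha(\eta))-\Psi(\alpha)\le\frac1L\Big(\int_L^{L+\eta}-\int_0^\eta\Big)U_t(\alpha)\,dt=\frac{\eta\,U_L(\alpha)}L+O(\eta^2).
\]
Divide by $\eta$, let $\eta\to0$, and take the supremum over $f$. By \eqref{eq:avkey} and \eqref{eq:dual}, $\av{|\Phi_{\lambda,\Psi}(\cdot,\alpha)|}\le\max U_L/L$. This holds for almost every $\alpha$ by Rademacher's theorem, and the first assertion applies.
\end{proof}

\begin{lemma}\label{l:subadd}
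We have $A_*(S_1\cup S_2)\le A_*(S_1)+A_*(S_2)$. Every finite $F\subset I$ has $A_*(F)<\infty$.
\end{lemma}

\begin{proof}
A matrix of determinant one has a direction that it does not expand. So for every $w$ and $E$ some $\alpha_E$ has $\Gamma_E(w,\alpha_E)\ge0$. By Lemma \ref{l:duality}, $c_F(\lambda)\ge c_G(\lambda|_G)$ whenever $G\subset F$. Splitting a finite $F\subset S_1\cup S_2$ into a subset of $S_1$ and a subset of $S_2$, we get $|\lambda|\le(A_*(S_1)+A_*(S_2))\,c_F(\lambda)$ when both terms are finite.

For a single energy, Lemma \ref{l:control} gives a word with matrix $\operatorname{diag}(1/2,2)$. Its powers have linearly growing gain, so $c_{\{E\}}(1)>0$ and $A_*(\{E\})<\infty$.
\end{proof}

\begin{lemma}\label{l:loop}
Let $F\ne\emptyset$ be finite and $0<\beta<1/A_*(F)$. Then there are a word $w_0$ and unit vectors $z_E^0$ such that, for all $E\in F$,
\[
M_E(w_0)z_E^0=m_Ez_E^0,\qquad 0<m_E\le e^{-\beta|w_0|/2}.
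\]
\end{lemma}

\begin{proof}
Choose $\beta<\beta'<1/A_*(F)$, and $L$ with $\beta'L\ge\beta(L+L_0)$, where $L_0=L_0(F)$. Let $\mathcal D\subset\R^F$ consist of the vectors $(\Gamma_E(w,\alpha_E)/L)_{E\in F}$ with $|w|=L$ and $\alpha\in\T^F$. By Lemma \ref{l:duality},
\[
\sup_{d\in\mathcal D}\lambda\cdot d\ge c_F(\lambda)>\beta'|\lambda|\qquad\text{for all }0\ne\lambda\in[0,\infty)^F.
\]
So no hyperplane separates $\mathcal D$ from the open orthant $(\beta',\infty)^F$, and the convex hull of $\mathcal D$ meets this orthant. We may take the convex combination to be rational. Allowing repetitions, we find words $w_1,\dots,w_n$ of length $L$ and phases $\alpha^1,\dots,\alpha^n$ with
\[
\sum_{i=1}^n\Gamma_E(w_i,\alpha^i_E)>\beta'nL\qquad\text{for all }E\in F.
\]
Let $z_E^i$ be a unit vector with argument $\alpha_E^i/2$, and put $z_E^{n+1}=z_E^0=z_E^1$. After $w_i$, insert a word of length $L_0$ that rotates $M_E(w_i)z_E^i$ to a positive multiple of $z_E^{i+1}$ for every $E\in F$. The resulting word $w_0$ has length $n(L+L_0)\le\beta'nL/\beta$ and has the required property.
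\end{proof}

\begin{proposition}\label{p:block}
Let $F\subset I$ be finite and non-empty, let $A>A_*(F)$, and let $K\subset I\setminus F$ be compact. There are constants $\Lambda>1$, $X\ge1$, and $X(E)$ for $E\in K$, with the following property. For all $x_0\ge X$ and all non-zero vectors $z_E$, $E\in F$, there is a potential $V$ on $[x_0,\Lambda x_0]$ such that:
\begin{description}
\item[Potential] $V\in C_c^\infty(x_0,\Lambda x_0)$ and $|V(x)|\le A/x$.
\item[Solutions for $E\in F$]
\begin{equation}\label{eq:blockF}
\Lambda\,|T_E(\Lambda x_0,x_0)z_E|^2\le\tfrac12|z_E|^2 .
\end{equation}
\item[Solutions for $E\in K$] If $x_0\ge X(E)$, then
\begin{equation}\label{eq:blockK}
\|T_E(\Lambda x_0,x_0)\|\le\Lambda^{1/3}.
\end{equation}
\end{description}
\end{proposition}

\begin{proof}
We may assume $|z_E|=1$. Take $1/A<\beta<1/A_*(F)$, and take $w_0$ and $z_E^0$ from Lemma \ref{l:loop}. Let $F'$ be the set of $E\in K$ such that $\av{f\varphi_E^2}\ne0$ for some $f$ occurring in $w_0$. For such $E$, one of the finitely many frequencies $\xi$ in $w_0$ satisfies $e^{iq\xi}\mu(E)=1$. So the non-constant entire function $D^2$ takes finitely many values on $F'$, and $F'$ is finite. For $E\in K\setminus F'$, the matrix $M_E(w_0)$ is a rotation by \eqref{eq:Nf}.

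Let $L_0=L_0(F\cup F')$ and let $n$ be a large integer. For $E\in F'$ write $M_E(w_0)^n=O_E\Delta_EO'_E$, with $O_E,O_E'\in SO(2)$ and $\Delta_E$ diagonal. Let $Q$ be the rotation by $\pi/2$, so that $\Delta_EQ\Delta_E=Q$. By Lemma \ref{l:control} there are words $w',w''$ of length $L_0$, acting as rotations at all energies in $F\cup F'$, such that
\begin{gather*}
M_E(w')z_E=z_E^0\quad\text{and}\quad M_E(w'')=1\qquad(E\in F),\\
M_E(w'')=(O_E')^{-1}QO_E^{-1}\qquad(E\in F').
\end{gather*}
Put $w=w'\,w_0^n\,w''\,w_0^n$, $L=|w|=2L_0+2n|w_0|$ and $\Lambda=e^{L/A}$. For $E\in F$ we have $|M_E(w)z_E|^2\le e^{-\beta(L-2L_0)}$. For $E\in F'$ the matrix $M_E(w)$ is a rotation. For $E\in K\setminus F'$, \eqref{eq:Nf} gives $\|M_E(w)\|\le\exp(4L_0/\min_Kv)$. Since $\beta>1/A$, we can fix $n$, independently of the $z_E$, so that
\begin{equation}\label{eq:strict}
\Lambda|M_E(w)z_E|^2<\tfrac14\quad(E\in F),\qquad\|M_E(w)\|\le\Lambda^{1/4}\quad(E\in K).
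\end{equation}
The same word satisfies \eqref{eq:strict} for all nearby tuples $(z_E)$. By compactness, a finite family of words of length $L$ serves all tuples of unit vectors. Take $V=V_{w,x_0}$ with a suitable $w$ from this family, and apply Lemma \ref{l:average} to each member of the family.
\end{proof}

\section{Constructing the perturbation}\label{s:construct}

We prove Theorems \ref{t:exist} and \ref{t:countable} together. In both cases $S$ is countable. For Theorem \ref{t:exist} this follows from the necessity of \eqref{eq:criterion}, whose proof in Section \ref{s:size} does not use the present section. If $S=\emptyset$, take $V=0$.

Otherwise, enumerate $S$ and let $F_j$ consist of its first $j$ elements, or all of them if there are fewer. Let $A_j=A_*(F_j)+1/j$, which is finite by Lemma \ref{l:subadd}. Choose $\delta_j\downarrow0$ so that distinct points of $F_{j+1}$ are more than $2\delta_j$ apart, and put
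\[
K_j=\{E\in[-j,j]:\ \dist(E,F_j\cup(\R\setminus I))\ge\delta_j\}.
\]
Then
\begin{equation}\label{eq:often}
\text{every }E\in I\setminus S\text{ lies in }K_j\text{ for infinitely many }j.
\end{equation}
Indeed, otherwise for all large $j$ there is $e_j\in F_j$ with $|E-e_j|<\delta_j$. Then $|e_j-e_{j+1}|<2\delta_j$, so $e_j=e_{j+1}$. Hence $E=e_j\in S$ for large $j$, a contradiction.

Let $\Lambda_j$ and $X_j$ be given by Proposition \ref{p:block} for $(F_j,A_j,K_j)$. For Theorem \ref{t:countable}, replace $h$ by $\min(h,\sqrt{1+x})$, and enlarge $X_j$ so that $h\ge2A_j$ on $[X_j,\infty)$. By \eqref{eq:prufer} there is a constant $C_j$ such that
\begin{equation}\label{eq:Cj}
\int_{x_0}^{\Lambda_jx_0}R(x)^2dx\le C_j\,x_0R(x_0)^2
\end{equation}
for every solution at an energy in $F_j$, whenever $|V|\le A_j/x$ on $[x_0,\Lambda_jx_0]$. All these constants are fixed before $V$ is chosen.

\subsection{Construction}
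For $E\in S$, fix non-zero real initial data satisfying \eqref{eq:bc}. Let $Z_E$ and $R_E$ belong to the corresponding solution, and put $W_E(x)=xR_E(x)^2$. We define points $y_j\ge X_j$ and the potential on $[0,y_j]$ by induction. Let $y_1=X_1$ and $V=0$ on $[0,y_1]$.

Suppose $V$ is defined on $[0,y_j]$. Extend it provisionally to the whole half line by applying Proposition \ref{p:block} for $(F_j,A_j,K_j)$ successively at $x_0=\Lambda_j^ny_j$, $n=0,1,\dots$, each time with $z_E=Z_E(x_0)$. By \eqref{eq:blockF} and \eqref{eq:Cj},
\begin{equation}\label{eq:stage}
W_E(\Lambda_j^ny_j)\le2^{-n}W_E(y_j),\qquad\int_{y_j}^\infty R_E^2\,dx\le2C_jW_E(y_j)\qquad(E\in F_j).
\end{equation}
For each $E\in K_j$, \eqref{eq:blockK} and the bound $|V|\le A_j/x$ give $\|T_E(x,0)\|=O(x^{1/3})$. Hence $\int_{y_j}^\infty\|T_E(x,0)\|^{-2}dx=\infty$. The sets
\[
\Big\{E\in I:\ \int_{y_j}^{y}\|T_E(x,0)\|^{-2}dx>1\Big\}
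\]
are open by Remark \ref{r:cont}, increase with $y$, and cover $K_j$. So one of them contains $K_j$. We can therefore choose $y_{j+1}=\Lambda_j^ny_j\ge\max(X_{j+1},y_j+1)$ with $n$ so large that
\begin{align}
2C_{j+1}W_E(y_{j+1})&\le2^{-j}\qquad(E\in F_j),\label{eq:stop1}\\
\int_{y_j}^{y_{j+1}}\|T_E(x,0)\|^{-2}dx&>1\qquad\quad(E\in K_j).\label{eq:stop2}
\end{align}
Keep the potential on $[0,y_{j+1}]$ and discard the rest. This completes the induction.

\subsection{Proof of Theorems \ref{t:exist} and \ref{t:countable}}
The potential is smooth, and $|V(x)|\le A_j/x$ on $[y_j,y_{j+1}]$. In Theorem \ref{t:exist} this gives $A(V)\le A_*(S)$. In Theorem \ref{t:countable} it gives $|V(x)|\le2A_j/(1+x)\le h(x)/(1+x)$. In both cases $V(x)\to0$, so Lemma \ref{l:L2} applies.

Let $E\in S$. For all large $j$ we have $E\in F_j$, and then \eqref{eq:stage} and \eqref{eq:stop1} give $\int_{y_{j+1}}^{y_{j+2}}R_E^2\,dx\le2^{-j}$. So the solution satisfying \eqref{eq:bc} is in $L^2$.

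Let $E\in I\setminus S$. Since $\det T_E=1$, every solution has $R(x)\ge R(0)/\|T_E(x,0)\|$. By \eqref{eq:often} and \eqref{eq:stop2}, no non-trivial solution is in $L^2$.

Thus $P(V)=S$. Finally, Theorem \ref{t:absence} gives $A(V)\ge A_*(S)$. \qed

\section{The size of the threshold}\label{s:size}

Let $c^0_F(\lambda)$ be the value in \eqref{eq:c} at $\Psi=0$. By \eqref{eq:dual},
\begin{equation}\label{eq:c0}
c_F(\lambda)\le c^0_F(\lambda)=\max_\alpha\av{\Big|\sum_E\lambda_Es_E(\cdot,\alpha_E)\Big|}=\sup_{f\in\B}\sum_E\lambda_E\big|\av{f\varphi_E^2}\big|.
\end{equation}

\begin{lemma}\label{l:drift}
Let $f\in\B$. If $\av{f|\varphi_E|^2}=0$ for all $E\in F$, then $c_F(\lambda)\ge\sum_E\lambda_E|\av{f\varphi_E^2}|$. Without this assumption, for every $l\in\Z$,
\begin{equation}\label{eq:shift}
c_F(\lambda)\ge\frac12\sum_E\lambda_E\,|1-\mu(E)^l|\,\big|\av{f\varphi_E^2}\big|.
\end{equation}
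If $F$ contains no closed gap, then $c_F\ge\frac12c_F^0$.
\end{lemma}

\begin{proof}
Choose $\alpha_E$ with $e^{-i\alpha_E}\av{f\varphi_E^2}=i|\av{f\varphi_E^2}|$. Under the first assumption $\av{fr_E(\cdot,\alpha_E)}=0$. Hence $\av{f\Phi_{\lambda,\Psi}(\cdot,\alpha)}=\sum\lambda_E|\av{f\varphi_E^2}|$ for every $\Psi$, which proves the first claim. Applying it to $\frac12(f(x)-f(x-lq))$ gives \eqref{eq:shift}. If all $\mu(E)\ne1$, use $|1-\mu^l|\ge1-\re\mu^l$ and average over $l$.
\end{proof}

Khintchine's inequality with the best constant \cite{Sza} states that $\mathbb E|\sum\epsilon_it_i|\ge(\frac12\sum t_i^2)^{1/2}$ for real $t_i$ and independent uniform signs $\epsilon_i$. With Minkowski's inequality it gives, for real almost periodic $g_i$,
\begin{equation}\label{eq:khin}
\max_{\epsilon_i=\pm1}\av{\Big|\sum_i\epsilon_ig_i\Big|}\ge\frac1{\sqrt2}\av{\Big(\sum_ig_i^2\Big)^{1/2}}\ge\frac1{\sqrt2}\Big(\sum_i\av{|g_i|}^2\Big)^{1/2}.
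\end{equation}

\begin{lemma}\label{l:groups}
Let $S$ contain no closed gap and be partitioned into sets $S_i$. Suppose that $|\lambda|\le\gamma_i\,c^0_G(\lambda)$ for all finite $G\subset S_i$ and all $\lambda\in[0,\infty)^G$. Then $A_*(S)\le2\sqrt2\,(\sum_i\gamma_i^2)^{1/2}$.
\end{lemma}

\begin{proof}
Let $F\subset S$ be finite, $\lambda\in[0,\infty)^F$ and $G_i=F\cap S_i$. Put $g_i=\sum_{E\in G_i}\lambda_Es_E(\cdot,\alpha_E)$, with phases that maximize $\av{|g_i|}$. Adding $\pi$ to the phases in $G_i$ changes the sign of $g_i$. By the Cauchy--Schwarz inequality and \eqref{eq:khin},
\[
|\lambda|\le\sum_i\gamma_i\av{|g_i|}\le\Big(\sum_i\gamma_i^2\Big)^{1/2}\sqrt2\,c_F^0(\lambda).
\]
Now use $c^0_F\le2c_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:explicit}]
(i) The average of $\av{|s_E(\cdot,\alpha)|}$ over $\alpha$ is $\frac2\pi\av{|\varphi_E|^2}=\frac4{\pi v(E)}$. Apply Lemma \ref{l:groups} to the partition into single points, with $\gamma=\pi v(E)/4$.

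(ii) By Kronecker's theorem, the hypothesis implies that $(-1,\dots,-1)$ lies in the closure of $\{(\mu(E)^l)_{E\in F}:l\in\Z\}$. So \eqref{eq:shift} and \eqref{eq:c0} give $c_F=c_F^0$. If $\mu(E)$ is not a root of unity, its powers are equidistributed, and $\av{|s_E(\cdot,\alpha)|}=\frac4{\pi v(E)}$ for every $\alpha$.

(iii) Here $\varphi_E^2=E^{-1/2}e^{2i\sqrt Ex}$. By orthogonality, $c^0_F(\lambda)^2\le\sum\lambda_E^2/(2E)$. The choice $\lambda_E=E$ gives the lower bound. For the upper bound, note that every odd $f\in\B$ satisfies $\av{f|\varphi_E|^2}=0$, and that odd $f$ suffice in \eqref{eq:dual} when $g$ is odd. By Lemma \ref{l:drift} and \eqref{eq:khin},
\[
c_F(\lambda)\ge\max_{\epsilon_E=\pm1}\av{\Big|\sum_E\frac{\epsilon_E\lambda_E}{\sqrt E}\sin(2\sqrt Ex)\Big|}\ge\frac{\sqrt2}\pi\Big(\sum_E\frac{\lambda_E^2}E\Big)^{1/2}\ge\frac{\sqrt2}{\pi}\frac{|\lambda|}{(\sum_{E\in F}E)^{1/2}}.\qedhere
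\]
\end{proof}

To treat infinitely many bands at once we need two facts about high energies. The second implies that one pair of controls serves all slow, high energies of a resonance class.

\begin{lemma}\label{l:high}
\begin{enumerate}[(i)]
\item There is $C$ such that $\sup|\varphi_E|^2\le C/v(E)$ for all $E\in I$.
\item For each $M$ there is $E_M$ with the following property. If $E\in I$, $E>E_M$, $v(E)\le M$, and $\mu(E)=e^{i\xi}$ with $|\xi|\le\pi$, then $|\av{e^{-i\xi x}\varphi_E^2}|\ge1/v(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=\omega^2$ be large. Define $p_\pm$ by $\varphi_E(0)=p_++p_-$ and $\varphi_E'(0)=i\omega(p_+-p_-)$, and let $m=|p_+|^2+|p_-|^2$. Variation of constants and Gronwall's inequality give
\[
\varphi_E(x)=p_+e^{i\omega x}+p_-e^{-i\omega x}+O(\sqrt m/\omega),\qquad0\le x\le1 .
\]
Hence $2/v(E)=m(1+O(1/\omega))$, and (i) follows for large $E$. For $E$ in a bounded set, (i) holds because the supremum and $L^2$ norms on $[0,1]$ are uniformly equivalent on the spaces of solutions.

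By \eqref{eq:floquet}, $|p_+|^2-|p_-|^2=1/\omega$. If $v(E)\le M$ and $\omega$ is large, then $m\ge1/M$. So $2|p_+p_-|=(m^2-\omega^{-2})^{1/2}=m(1+o(1))$. The function $e^{-i\xi x}\varphi_E^2$ has period $1$, and therefore
\[
\av{e^{-i\xi x}\varphi_E^2}=2p_+p_-\int_0^1e^{-i\xi x}dx+O(m/\omega).
\]
The last integral has modulus at least $2/\pi>1/2$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Necessity is the orthogonality argument of \cite{KLS,Liu1}. Let $F\subset S$ be finite, with distinct values of $|D|$. For $E\neq E'$ in $F$ we have $\mu(E)\mu(E')^{\pm1}\ne1$, so $\av{s_Es_{E'}}=0$ for all phases. By Lemma \ref{l:high}(i), $c_F^0(\lambda)^2\le C^2\sum\lambda_E^2/v(E)^2$. Taking $\lambda_E=v(E)^2$ gives $\sum_{E\in F}v(E)^2\le C^2A_*(S)^2$. Hence $\sum_\tau v_\tau^2\le C^2A_*(S)^2$.

Conversely, assume \eqref{eq:criterion} and let $M=\sup_\tau v_\tau$. Split $S$ into $S'=S\cap(-\infty,E_M]$ and $S''=S\setminus S'$. The set $S'$ meets finitely many bands, and $|D|$ takes each value at most twice on a band. So $\sum_{E\in S'}v(E)^2<\infty$, and $S'$ contains finitely many closed gaps. By Theorem \ref{t:explicit}(i) and Lemma \ref{l:subadd}, $A_*(S')<\infty$.

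The set $S''$ contains no closed gap, since Lemma \ref{l:high}(ii) with $\xi=0$ would contradict $\av{\varphi_E^2}=0$. Let $G\subset S''$ be finite with $|D|=\tau$ on $G$. The number $\xi_\tau=|\xi|$ is the same for all $E\in G$. Testing \eqref{eq:c0} with $\cos\xi_\tau x$ and $\sin\xi_\tau x$, we get
\[
2c_G^0(\lambda)\ge\sum_{E\in G}\lambda_E\Big(\big|\av{\varphi_E^2\cos\xi_\tau x}\big|+\big|\av{\varphi_E^2\sin\xi_\tau x}\big|\Big)\ge\sum_{E\in G}\frac{\lambda_E}{v(E)}\ge\frac{|\lambda|}{v_\tau}.
\]
Lemma \ref{l:groups} with $\gamma_\tau=2v_\tau$ gives $A_*(S'')<\infty$. By Lemma \ref{l:subadd}, $A_*(S)<\infty$. The last sentence of the theorem follows from Theorems \ref{t:absence} and \ref{t:exist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bounded}]
A bounded set meets finitely many bands, so \eqref{eq:criterion} is equivalent to $\sum_{E\in S}v(E)^2<\infty$. At points of $\partial\sigma$ we have $D^2=4$ and $D'\ne0$. By \eqref{eq:v}, $v(E)^2$ is therefore comparable to $\dist(E,\partial\sigma)$ on bounded subsets of $I$.
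\end{proof}

\section{The Jacobi setting}\label{s:jacobi}

\begin{proof}[Proof of Theorem \ref{t:jacobi}]
We show that \eqref{eq:J} is an exact instance of \eqref{eq:Z}. For a real solution $u$ and $n\ge0$, define $Z(n)$ by
\[
u(n)=\re\big(\overline{Z(n)}\varphi_E(n)\big),\qquad u(n+1)=\re\big(\overline{Z(n)}\varphi_E(n+1)\big).
\]
The two expressions for $u(n)$ show that $Z(n)-Z(n-1)=it\varphi_E(n)$ with $t$ real. Substituting into \eqref{eq:J} and using \eqref{eq:Jnorm} gives $t=V(n)u(n)$. Since $N_E(n)^2=0$,
\[
Z(n)=\big(1+V(n)N_E(n)\big)Z(n-1)=e^{V(n)N_E(n)}Z(n-1).
\]
Extend $V$, $\varphi_E$ and the controls $f$, which are now trigonometric polynomials on $\Z$, to be constant on each interval $(n-1,n]$. Then $Z(n)$ is the value at $x=n$ of the solution of \eqref{eq:Z}. Means of almost periodic sequences exist uniformly, and \eqref{eq:dual} holds for them. The proofs in Sections \ref{s:absence} and \ref{s:prep}--\ref{s:size} now apply with three changes.

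First, we use \eqref{eq:Vw} at integer points only. The cutoff $\chi$ ensures that the resulting step function is supported in the block. It is bounded by $A/x$, and away from the division points it differs from $Af_i(x)/x$ by $O(x^{-2})$. So Lemma \ref{l:average} is unaffected.

Second, in Lemma \ref{l:control} we have $G_E(n,n+1)=-1/a_n$. Thus $N_E(0)$ and $N_E(1)$ generate $\mathfrak s$. The recursion gives $G_E(0,2)=(b_1-E)/(a_0a_1)$, so by \eqref{eq:traces}
\[
\tr N_E(0)N_E(1)N_E(2)=\frac{b_1-E}{(a_0a_1)^2}.
\]
Hence the traces \eqref{eq:traces} again determine $E$, which is all that the proof needs.

Third, $\sigma$ is bounded. So Lemma \ref{l:high}(ii) is vacuous with $E_M=\max\sigma$, while Lemma \ref{l:high}(i) holds with $C=2q$. Corollary \ref{c:bounded} then applies to every $S\subset I$.
\end{proof}

We end by checking \eqref{eq:c} against the constant of \cite{CLL}, a case not covered by Theorem \ref{t:explicit}(ii).

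\begin{example}
Let $a_n=1$, $b_n=0$ and $E=2\cos k$, where $k=\pi p/m\in(0,\pi)$ with $p,m$ coprime and $m$ odd. Then $\varphi_E(n)=e^{-ikn}/\sqrt{\sin k}$. With $\xi_l=2\pi l/m-\alpha$,
\[
m\sin k\,\av{|\Phi_{1,\Psi}(\cdot,\alpha)|}=\sum_{|l|<m/2}\big|\sin\xi_l+\Psi'(\alpha)(1+\cos\xi_l)\big|.
\]
At $\alpha=0$, pairing $l$ with $-l$ shows that for every $\Psi$ the sum is at least $\sum_l|\sin\frac{2\pi l}m|=\cot\frac\pi{2m}$. Now take the Lipschitz function $\Psi(\alpha)=-2\ln\cos\frac\alpha2$ on $|\alpha|\le\pi/m$, extended with period $2\pi/m$. For $|\alpha|<\pi/m$ the $l$th term equals
\[
2\,\Big|\sin\frac{\pi l}m\Big|\,\frac{\cos(\pi l/m-\alpha/2)}{\cos(\alpha/2)},
\]
and the same pairing shows that the sum is identically $\cot\frac{\pi}{2m}$. By Lemma \ref{l:duality}, $A_*(\{E\})=m\tan\frac\pi{2m}\,\sin k$. This is the critical value found by Chu, Liu and Lyu \cite{CLL}.
\end{example}

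\begin{thebibliography}{99}

\bibitem{AE} F. V. Atkinson and W. N. Everitt, \emph{Bounds for the point spectrum for a Sturm--Liouville equation}, Proc. Roy. Soc. Edinburgh Sect. A 80 (1978).

\bibitem{CLL} J. Chu, W. Liu and K. Lyu, \emph{Optimal bounds for embedded eigenvalues of one-dimensional discrete Schr\"odinger operators with decaying potentials}, arXiv:2609.03224.

\bibitem{CIPP} G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain, \emph{Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values}, Geom. Funct. Anal. 8 (1998).

\bibitem{dLKK} K. de Leeuw, J.-P. Kahane and Y. Katznelson, \emph{Sur les coefficients de Fourier des fonctions continues}, C. R. Acad. Sci. Paris 285 (1977).

\bibitem{East} M. S. P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations}, Scottish Academic Press, 1973.

\bibitem{JL} S. Jitomirskaya and W. Liu, \emph{Noncompact complete Riemannian manifolds with dense eigenvalues embedded in the essential spectrum of the Laplacian}, Geom. Funct. Anal. 29 (2019).

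\bibitem{KLS} A. Kiselev, Y. Last and B. Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. 194 (1998).

\bibitem{KRS} A. Kiselev, C. Remling and B. Simon, \emph{Effective perturbation methods for one-dimensional Schr\"odinger operators}, J. Differential Equations 151 (1999).

\bibitem{Liu1} W. Liu, \emph{The asymptotical behaviour of embedded eigenvalues for perturbed periodic operators}, arXiv:1809.04699.

\bibitem{Liu2} W. Liu, \emph{Criteria for embedded eigenvalues for discrete Schr\"odinger operators}, Int. Math. Res. Not. (2021); arXiv:1805.02817.

\bibitem{LL} W. Liu and K. Lyu, \emph{One dimensional discrete Schr\"odinger operators with resonant embedded eigenvalues}, arXiv:2207.00194.

\bibitem{LO} W. Liu and D. C. Ong, \emph{Sharp spectral transition for eigenvalues embedded into the spectral bands of perturbed periodic operators}, J. Anal. Math. 141 (2020); arXiv:1805.01569.

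\bibitem{LY} K. Lyu and C. Yang, \emph{On the perturbed periodic Schr\"odinger operators with separate resonant embedded eigenvalues}, J. Spectr. Theory; arXiv:2410.09509.

\bibitem{Mon} R. Montgomery, \emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications}, Amer. Math. Soc., 2002.

\bibitem{Nab} S. N. Naboko, \emph{On the dense point spectrum of Schr\"odinger and Dirac operators}, Theoret. and Math. Phys. 68 (1986).

\bibitem{Rem} C. Remling, \emph{Schr\"odinger operators with decaying potentials: some counterexamples}, Duke Math. J. 105 (2000).

\bibitem{Rib} K. A. Ribet, \emph{Galois action on division points of Abelian varieties with real multiplications}, Amer. J. Math. 98 (1976).

\bibitem{Sim} B. Simon, \emph{Some Schr\"odinger operators with dense point spectrum}, Proc. Amer. Math. Soc. 125 (1997).

\bibitem{SS} B. Simon and G. Stolz, \emph{Operators with singular continuous spectrum, V. Sparse potentials}, Proc. Amer. Math. Soc. 124 (1996).

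\bibitem{Sza} S. J. Szarek, \emph{On the best constants in the Khinchin inequality}, Studia Math. 58 (1976).

\bibitem{Tes} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., 2000.

\bibitem{vNW} J. von Neumann and E. Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. 30 (1929).

\end{thebibliography}

\end{document}
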